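\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{TA}{\sc theorem A}

\newtheorem{thm}{\sc theorem}[section]
\newtheorem{pro}[thm]{\sc proposition}
\newtheorem{lem}[thm]{\sc lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{\sc definition}
\newtheorem{ntt}[thm]{\sc notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{\sc remark}

\def\S{{\bf S}}
\def\D{{\bf D}}
\def\I{{\bf I}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}

\begin{document}

\title[Conformal Symplectic Structures and Handles]
{Conformal Symplectic Structures, Solid Tori and Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the Bertelson--Meigniez existence h-principle for conformal symplectic structures on closed manifolds, with any prescribed nonzero Lee class. One explicit formula on the solid torus opens and closes the manifold, and one attaching argument does the rest. Even contact structures and the foliated h-principle are not needed. The inputs are the existence and uniqueness of overtwisted contact structures, and the Eliashberg--Murphy theorem for a sphere with three holes.
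\end{abstract}
\maketitle

\section{introduction}

Overtwisted contact structures are governed by homotopy theory in every dimension \cite{BEM}, and so are the Liouville cobordisms between them \cite{EM}. Our purpose is to show that few further steps lead from these two facts to the existence of conformal symplectic structures on closed manifolds.

\subsection{Existence of conformal symplectic structures}

A conformal symplectic structure is represented by a nondegenerate $2$-form $\om$ with $d\om=\eta\wedge\om$, where $\eta$ is a closed $1$-form; the class of $\eta$ is the \emph{Lee class}. Eliashberg and Murphy \cite{EM} realized every homotopy class of nondegenerate $2$-forms on a closed manifold, the Lee class being an uncontrolled multiple of a given nonzero integral class. Chantraine and Murphy \cite{CM} asked whether the Lee class can be prescribed. Bertelson and Meigniez \cite[Theorem A]{BM} proved that every nonzero class occurs. This is the theorem that we reprove, as Theorem~$A$ in Section \ref{existence_sec}. The foliated Theorems $B$ and $C$ of \cite{BM} are not addressed here.

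\subsection{Attaching handles and solid tori}

We keep the outline of \cite{BM}: two solid tori along which $\eta$ has large periods, a Liouville model for each handle of their complement, and an exponential rescaling. In \cite{BM} the tori are built, and the pieces are joined, by means of even contact structures with controlled characteristic foliations. These come from two applications of the h-principle for leafwise contact structures, together with a leafwise Gray theorem and a Lyapunov function that is constant on each piece. We replace this part by two observations.

First, an overtwisted ball can be contracted into itself. Suspending the contraction gives a $1$-form on the solid torus, which is a filling or a cap according to the sign of the period of $\eta$ (Lemma \ref{torus_lem}). Second, one piece can be attached at a time, across a collar. A path of contact forms on a closed manifold is then all that is required. The rescaling depends only on the collar coordinate, and a straight segment controls the homotopy class (Proposition \ref{attach_pro}).

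Several of the ideas have earlier sources. The possibility of working with handles is mentioned, without details, in \cite{BM}. Mapping tori of contact contractions were used by Huang \cite{Huang} to build Liouville domains, and the gluing of one overtwisted end of a cobordism to another appears in \cite{EM,CM}. Lemma \ref{rescale_lem} is a form of Thurston's argument \cite{Thurston}.

In \cite{BM}, the theorem of \cite{EM} is applied to handles with corners. We need only the bare existence of a Liouville form on each handle. In Section \ref{handle_sec} we deduce it from the statement for cobordisms between closed manifolds. A reader who grants the version with corners can skip that section.

\begin{ntt}
We write $\I=[0,1]$ and $\S^1=\R/\Z$, and $\D^d$ for the closed unit ball of $\R^d$. A form on a compact set is defined on a neighborhood of that set. Homotopies of $2$-forms are through nondegenerate forms. Contact structures are cooriented, and \emph{overtwisted} means that every connected component contains an overtwisted disk. A vector field \emph{enters} or \emph{exits} a domain only if it does so transversely.
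\end{ntt}

\section{Elements of conformal symplectic and contact geometry}\label{elements_sec}

Let $\eta$ be a closed $1$-form on an oriented manifold of dimension $2n$. The operator $d_\eta=d-\eta\wedge\cdot$ has square zero, and its cohomology is denoted by $H^*_\eta$.

\begin{dfn}
A $2$-form is \emph{$\eta$-symplectic} if it is nondegenerate and $d_\eta$-closed. A $1$-form $\lambda$ is \emph{$\eta$-Liouville} if $d_\eta\lambda$ is nondegenerate, and \emph{positive} if moreover $(d_\eta\lambda)^n>0$. Its \emph{Liouville field} $Z$ is given by $\iota_Zd_\eta\lambda=\lambda$.
\end{dfn}

\begin{rmk}\label{gauge_rmk}
For every function $u$ one has $d_{\eta+du}(e^u\lambda)=e^ud_\eta\lambda$. So an $\eta$-Liouville form yields an $(\eta+du)$-Liouville form with the same kernel, Liouville field and homotopy class.
\end{rmk}

Since $\lambda\wedge(d_\eta\lambda)^{n-1}=\lambda\wedge(d\lambda)^{n-1}$, every $1$-form $\lambda$ satisfies
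\begin{equation}\label{rescale_eqn}
\big(d_\eta(e^u\lambda)\big)^n=e^{nu}\big((d_\eta\lambda)^n+n\,du\wedge\lambda\wedge(d\lambda)^{n-1}\big).
\end{equation}
If $\lambda$ is $\eta$-Liouville, then $\iota_Z(d_\eta\lambda)^n=n\,\lambda\wedge(d\lambda)^{n-1}$. Hence, for every $1$-form $\beta$,
\begin{equation}\label{field_eqn}
\beta(Z)\,(d_\eta\lambda)^n=n\,\beta\wedge\lambda\wedge(d\lambda)^{n-1}.
\end{equation}
When $\lambda$ is positive, this has two consequences. The field $Z$ is positively transverse to a cooriented hypersurface exactly when $\lambda$ restricts there to a positive contact form. And if $e^u\lambda$ is also positive $\eta$-Liouville, its Liouville field is a positive multiple of $Z$.

\begin{lem}\label{rescale_lem}
Let $\mu$ be a $1$-form and $g$ a function on a compact set. Assume that $dg\wedge\mu\wedge(d\mu)^{n-1}\ge0$, and that $(d_\eta\mu)^n>0$ wherever equality holds. Then $e^{Kg}\mu$ is positive $\eta$-Liouville for all large $K$.
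\end{lem}

\begin{proof}
On the compact set where $(d_\eta\mu)^n\le0$, the form $dg\wedge\mu\wedge(d\mu)^{n-1}$ has a positive lower bound. Apply (\ref{rescale_eqn}) with $u=Kg$.
\end{proof}

An \emph{almost contact structure} on an oriented $(2n-1)$-manifold $Y$ is a pair $(\beta,\sigma)$ of a $1$-form and a $2$-form with $\beta\wedge\sigma^{n-1}>0$. One often retains only the cooriented hyperplane field $\ker\beta$ and the conformal class of $\sigma$ on it. The pairs sharing these data form a convex set, so the distinction does not affect homotopies, relative or not. In particular, the contact structure defined by a positive contact form $\alpha$ can be represented by $(\alpha,d_\eta\alpha)$ as well as by $(\alpha,d\alpha)$.

\begin{rmk}\label{path_rmk}
On $Y\times\I$, with coordinate $t$ on $\I$, fix a vector field $V$ with $dt(V)>0$. Restricting $(\iota_V\om,\om)$ to the slices $Y\times t$ gives a bijection between the positive nondegenerate $2$-forms $\om$ and the paths of almost contact structures on $Y$.
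\end{rmk}

\begin{rmk}\label{unique_rmk}
The space ${\rm SO}(2n)/{\rm U}(n)$ is connected and simply connected. Hence on a ball or on a solid torus $\S^1\times\D^{2n-1}$, any two positive nondegenerate $2$-forms are homotopic. Likewise, any two almost contact structures on a ball are homotopic.
\end{rmk}

The next theorem is due to Borman, Eliashberg and Murphy \cite[Theorems 1.1 and 1.2]{BEM}, and to Eliashberg \cite{Eli89} in dimension $3$. We quote it in the form recorded in the introduction of \cite{EM}.

\begin{thm}\label{bem_thm}
Let $Y$ have odd dimension at least $3$, and let $A\subset Y$ be closed.

(i) An almost contact structure which is contact near $A$ is homotopic, relative to a neighborhood of $A$, to a contact structure.

(ii) Let $\xi_0$, $\xi_1$ be contact structures, both overtwisted on $Y\setminus A$. Every path of almost contact structures from $\xi_0$ to $\xi_1$ which is constant near $A$ is homotopic, with fixed ends, to a path of contact structures which is constant near $A$.
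\end{thm}

In (i) the result can be made overtwisted in finitely many given disjoint balls of $Y\setminus A$. Indeed, by Remark \ref{unique_rmk} one can first install an overtwisted model on a smaller ball inside each of them, and then add the smaller balls to $A$.

\section{Existence of conformal symplectic structures}\label{existence_sec}

\begin{TA}[Bertelson--Meigniez]
Let $M$ be a closed connected manifold of dimension $2n\ge2$. Suppose given a nondegenerate $2$-form $\om$, a closed $1$-form $\eta$ which is not exact, and a class $a\in H^2_\eta(M)$. Then the homotopy class of $\om$ contains an $\eta$-symplectic form representing $a$.
\end{TA}

Surfaces are dealt with in the final proof; until then $n\ge2$. We start with the two kinds of pieces. Let $T=\S^1\times\D^{2n-1}$, with coordinates $(s,x)$, and put $\theta=ds$. The following lemma takes the place of \cite[Lemma 3.1]{BM}.

\begin{lem}\label{torus_lem}
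There are a $1$-form $\lambda$ on $T$ and a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item $\lambda$ restricts to an overtwisted contact form on $\partial T$.
\item For $|c|\ge c_0$ the form $\lambda$ is $c\theta$-Liouville. Its Liouville field exits $T$ if $c<0$, and enters $T$ if $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\R^{2n-1}$, let $\Delta=\{|x|<1/2\}$ and $h(x)=x/e$, so that $h(\D^{2n-1})\subset\Delta$. Take a positive contact form $\alpha_0$ on $\R^{2n-1}$ which is overtwisted both in $\Delta$ and in the shell $\{1/2<|x|<1\}$.

By Remark \ref{unique_rmk}, a homotopy of almost contact structures supported in $\Delta$ makes $\ker\alpha_0$ agree with $\ker h_*\alpha_0$ near the ball $h(\D^{2n-1})$. Theorem \ref{bem_thm} (i) then gives a contact form $\alpha_1$, formally homotopic to $\alpha_0$ relative to the complement of $\Delta$, such that
$$\alpha_1=\alpha_0\ \text{ outside }\Delta,\qquad h^*\alpha_1=\alpha_0\ \text{ near }\D^{2n-1}.$$
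It is overtwisted in $h(\Delta)\subset\Delta$. By Theorem \ref{bem_thm} (ii), $\alpha_0$ and $\alpha_1$ are joined by a path of contact forms $\alpha_s$, all equal outside $\Delta$. Make this path stationary for $s$ near $0$ and for $s\ge1/2$.

On $\I\times\D^{2n-1}$ set
$$\Psi(s,x)=e^{-s}x,\qquad \lambda_{(s,x)}=(\Psi^*\alpha_s)_{(s,x)}.$$
Near $s=0$ this form is $\Psi^*\alpha_0$, and near $s=1$ it is $\Psi^*\alpha_1$. Since $\Psi(s+1,x)=h(\Psi(s,x))$, it descends to a smooth form on $T$. It is contact on each disk $s\times\D^{2n-1}$, so $\theta\wedge\lambda\wedge(d\lambda)^{n-1}$ is a volume form. Therefore
$$(d_{c\theta}\lambda)^n=(d\lambda)^n-nc\,\theta\wedge\lambda\wedge(d\lambda)^{n-1}$$
does not vanish when $|c|$ is large, and then by (\ref{field_eqn}) the function $\theta(Z)$ has the sign of $-c$.

Since $e^{-1/2}>1/2$, we have $\lambda=\Psi^*\alpha_1$ near all of $\I\times\partial\D^{2n-1}$. On this hypersurface $\Psi$ is a diffeomorphism onto $\{1/e\le|x|\le1\}$, which contains the overtwisted shell. This proves (1). Finally, $Z$ lies in the kernel of $\lambda\wedge(d\lambda)^{n-1}$, which near $\partial T$ is the kernel of $d\Psi$. So there
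$$Z=\theta(Z)\Big(\partial_s+\sum_i x_i\,\partial_{x_i}\Big),$$
and (2) follows.
\end{proof}

The \emph{handle} of index $k$ is $\D^k\times\D^{2n-k}$. Its \emph{lower face} is $\partial\D^k\times\D^{2n-k}$ and its \emph{upper face} is $\D^k\times\partial\D^{2n-k}$. The next lemma, proved in Section \ref{handle_sec}, is our only use of \cite{EM}.

\begin{lem}\label{handle_lem}
For $1\le k\le2n-1$, the handle of index $k$ carries an ordinary Liouville form whose Liouville field enters along the lower face and exits along the upper face.
\end{lem}

Now fix $M$, $\om$ and $\eta$ as in Theorem $A$, and orient $M$ by $\om^n$.

\begin{dfn}\label{admissible_dfn}
A compact domain $X\subset M$ with smooth, possibly empty, boundary is \emph{admissible} if it carries an $\eta$-Liouville form $\lambda$ such that
\begin{enumerate}
\item[(a)] $d_\eta\lambda$ is homotopic to $\om$ on $X$;
\item[(b)] the Liouville field exits $X$, and $\lambda\vert_{\partial X}$ is overtwisted.
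\end{enumerate}
\end{dfn}

An isotopy of $M$ changes $\om$ by a homotopy and $\eta$ by an exact form. By Remark \ref{gauge_rmk}, it preserves admissibility.

\begin{pro}\label{attach_pro}
Let $X$ be admissible, and let $B\subset M$ carry a positive $\eta$-Liouville form. Assume one of the following.
\begin{itemize}
\item $B$ is a handle of index $1\le k\le2n-1$ attached to $X$, and the Liouville field enters $B$ along the lower face and exits along the upper face.
\item $B$ is a solid torus with $B\cap X=\partial B=\partial X$, the Liouville field enters $B$, and the contact structure induced on $\partial B$ is overtwisted.
\end{itemize}
Then $X\cup B$, with its corner rounded, is admissible.
\end{pro}

\begin{proof}
Put $Y=\partial X$ and $U=B\cap X$. Shrink $X$ by an isotopy, so that the domain to be treated becomes
$$X'=X\cup(Y\times\I)\cup B,$$
with $\partial X=Y\times0$ and with $B$ attached along $U\times1$. Now $X$ and $B$ are disjoint. Write $\lambda$ for the given form near $X\cup B$, and $Z$ for its Liouville field. By (a) and Remark \ref{unique_rmk}, we may assume after a homotopy that $\om=d_\eta\lambda$ near $X\cup B$.

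\medbreak
\emph{Crossing the collar ---} We claim that, after a homotopy of $\om$ relative to $X\cup B$, the form $\lambda$ extends to a $1$-form $\mu$ on $X'$ whose restrictions $\mu_t$ to the slices $Y\times t$ satisfy:
\begin{itemize}
\item each $\mu_t$ is a positive contact form, and $\om\vert_{Y\times t}=d_\eta\mu_t$;
\item $\mu_1$ is overtwisted on $Y\setminus U$.
\end{itemize}

Apply Remark \ref{path_rmk} with a field $V$ equal to $Z$ near $Y\times0$ and $U\times1$. It turns $\om$ into a path of almost contact structures on $Y$, which near these two sets is induced by $(\lambda,d_\eta\lambda)$. The path starts at an overtwisted contact structure. In the case of the torus it also ends at one. In the case of a handle, use Theorem \ref{bem_thm} (i) to deform its end, relative to a neighborhood of $U$, into a contact structure which is overtwisted on $Y\setminus U$. This structure is overtwisted on $Y$, because $U$ contains no component of $Y$.

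By Theorem \ref{bem_thm} (ii), the path can now be deformed with fixed ends into a path of contact structures. Choose defining forms $\alpha_t$ with $\alpha_0=\lambda\vert_{Y\times0}$, and with $\alpha_1=\lambda\vert_{Y\times1}$ near $U$. View them as one $1$-form $\alpha$ on $Y\times\I$, and set
$$\mu=\alpha+\big(\rho_0(t)+\rho_1(t)\rho(y)\big)(\lambda-\alpha).$$
Here the cutoff function $\rho$ equals $1$ near $U$ and is supported where $\alpha_1=\lambda\vert_{Y\times1}$, and $\rho_i$ equals $1$ near $t=i$. If the supports of the $\rho_i$ are short enough, then $\mu_t$ is as $C^1$-close to $\alpha_t$ as we wish; also $\mu_0=\alpha_0$ and $\mu_1=\alpha_1$. So each $\mu_t$ is contact, and the path $(\mu_t,d_\eta\mu_t)$ is homotopic to the original one relative to $(Y\times0)\cup(U\times1)$. Remark \ref{path_rmk} converts this into the required homotopy of $\om$.

\medbreak
\emph{Rescaling ---} Extend the collar to $Y\times[0,1+\epsilon]\subset M$, with $\epsilon$ so small that $dt(Z)>0$ on the part of $B$ that it meets. By the claim and (\ref{field_eqn}),
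$$dt\wedge\mu\wedge(d\mu)^{n-1}>0\quad\text{on }X'\cap(Y\times[0,1+\epsilon]).$$
Let $g$ be a smooth function on $M$ which depends only on $t$ in the extended collar, has $g'>0$ for $0<t<1+\epsilon$, and is locally constant outside. The points of $X'$ where $dg=0$ lie in $X\cup B$, where $\mu=\lambda$. By Lemma \ref{rescale_lem}, for large $K$ the form
$$\lambda'=e^{Kg}\mu$$
is positive $\eta$-Liouville on $X'$.

\medbreak
\emph{The homotopy class ---} We have $d_\eta\lambda'=e^{Kg}\Omega$, where $\Omega=d_\eta\mu+K\,dg\wedge\mu$. On $X'$, the difference $\Omega-\om$ vanishes outside the extended collar. Inside, it vanishes on the slices, so it can be written $dt\wedge\beta$. The top power $(\om+r\,dt\wedge\beta)^n$ is affine in $r$, and positive for $r=0$ and $r=1$. Hence the segment from $\om$ to $\Omega$ consists of nondegenerate forms, which proves (a).

\medbreak
\emph{The new boundary ---} In the case of the torus it is empty. In the case of a handle, the Liouville field $Z'$ of $\lambda'$ satisfies $dt(Z')>0$ on $Y\times1$ by (\ref{field_eqn}), and it is a positive multiple of $Z$ on $B$. So $Z'$ exits $X'$ along both boundary faces, and it still exits after a small rounding of the corner between them. Since $k\ge1$, every component of the upper face of $B$ reaches that corner. Thus every component of the new boundary contains a component of $(Y\setminus U)\times1$, up to the rounding, and hence an overtwisted disk. This proves (b).
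\end{proof}

\begin{proof}[Proof of Theorem $A$]
If $n=1$, then $\om$ is $d_\eta$-closed for reasons of degree, and $H^2_\eta(M)$ is Poincar\'e dual to $H^0_{-\eta}(M)$. The latter is zero: a nonzero solution of $df+f\eta=0$ would vanish nowhere and make $\eta$ exact. So $\om$ itself is a solution.

Let $n\ge2$. Take two multiples of a loop on which $\eta$ has a nonzero period, and put them in general position. This gives disjoint embedded circles with periods $c_-\le-c_0$ and $c_+\ge c_0$. Since $M$ is oriented, they have disjoint tubular neighborhoods $T_\pm\cong T$, on which $\eta$ is cohomologous to $c_\pm\theta$. Lemma \ref{torus_lem} and Remark \ref{gauge_rmk} give an $\eta$-Liouville form on each $T_\pm$. We make it positive by reflecting $\D^{2n-1}$ if necessary. In view of Remark \ref{unique_rmk}, $T_-$ is admissible.

The complement of the two tori is a connected cobordism from $\partial T_-$ to $\partial T_+$. It therefore has a handle decomposition with no handle of index $0$ or $2n$ \cite[\S8]{Milnor}. On each handle $\eta$ is exact, so Lemma \ref{handle_lem} and Remark \ref{gauge_rmk} give an $\eta$-Liouville form there, again positive after a reflection. Apply Proposition \ref{attach_pro} to the handles in turn, and then to $T_+$. We find that $M$ is admissible: there is a $1$-form $\lambda$ on $M$ such that $d_\eta\lambda$ is nondegenerate and homotopic to $\om$.

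The class $a$ is reached as in \cite{EM,CM,BM}. Represent it by a $d_\eta$-closed form $\sigma$. For large $K$, the forms $Kd_\eta\lambda+r\sigma$ with $r\in\I$ are all nondegenerate. So $Kd_\eta\lambda+\sigma$ is $\eta$-symplectic, represents $a$, and is homotopic to $\om$.
\end{proof}

\section{Making handles Liouville}\label{handle_sec}

In this section $\eta=0$. We use the following part of \cite[Theorem 1.1]{EM}.

\begin{thm}[Eliashberg--Murphy]\label{em_thm}
Let $P$ be a compact connected cobordism of dimension $2m\ge4$ between nonempty closed manifolds $\partial_-P$ and $\partial_+P$. Suppose that $P$ has a nondegenerate $2$-form which near $\partial P$ is the differential of a Liouville form. Suppose also that the Liouville field of this form enters along $\partial_-P$ and exits along $\partial_+P$, and that the induced contact structures are overtwisted. Then $P$ carries a global Liouville form whose Liouville field enters along $\partial_-P$ and exits along $\partial_+P$.
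\end{thm}

\begin{proof}[Proof of Lemma \ref{handle_lem}]
Call a handle \emph{Liouville} if it satisfies the conclusion of the lemma.

\medbreak
\emph{Reduction to the top index ---} The planar handles of index $0$ and $1$ are Liouville, with the forms $\frac12(x\,dy-y\,dx)$ and $-x\,dy-2y\,dx$. The Liouville field of the latter is $-x\partial_x+2y\partial_y$.

A product of Liouville handles is a Liouville handle, and the indices add. Indeed, take the sum of the forms, whose Liouville field is the sum of the fields. Then round the corners of the product of the two first factors, and those of the product of the two second factors. Transversality is preserved, since the new conormals are positive combinations of the old ones.

Products of planar handles give all indices $k\le n$; these are Weinstein's handles \cite{Weinstein}. For $k>n$, put $m=k-n+1$, so that $2\le m\le n$. The handle of index $k$ is then the product of $\D^{2m-1}\times\D^1$ and of $n-m$ planar handles of index $1$. It remains to show that the handle $\D^{2m-1}\times\D^1$, of index $2m-1$, is Liouville.

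\medbreak
\emph{The sphere with three holes ---} Attach this handle to $\S^{2m-1}\times\I$ along the equator of $\S^{2m-1}\times1$. The resulting cobordism $P$ goes from one sphere to two, and is diffeomorphic to $\S^{2m}$ minus three balls. It embeds in $\R^{2m}$, so it has a nondegenerate $2$-form. By Remark \ref{path_rmk} and Theorem \ref{bem_thm} (i), we can deform this form so that near each boundary sphere it is $d(e^t\alpha)$. Here $\alpha$ is an overtwisted contact form, and the collar coordinate $t$ increases inward at $\partial_-P$ and outward at $\partial_+P$. Theorem \ref{em_thm} gives a Liouville form $\lambda$ on $P$, with field $Z$.

Consider the two arcs $p\times\I$, where $p$ is a pole of $\S^{2m-1}$. Removing tubular neighborhoods of these arcs from $P$ leaves the handle, together with a collar of its lower face. We shall make the arcs into orbits, by the standard device of subtracting an exact form from $\lambda$.

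\medbreak
\emph{Turning the arcs into orbits ---} Let $\gamma$ be one of the arcs. After an isotopy, it follows $Z$ near its ends, and $\int_\gamma\lambda=0$. To achieve the second condition, take a Darboux chart in which a short piece of $\gamma$ lies on the $x_1$-axis. Replace that piece by the helix
$$y_1=0,\qquad x_2+iy_2=r(x_1)\,e^{iNx_1},$$
the remaining coordinates being zero, where $r$ is a small bump function. This changes the integral by $\frac N2\int r^2dx_1$, which can be any real number.

Let $V$ be a positive tangent field along $\gamma$, equal to $Z$ near the ends. The field of covectors $\lambda-\iota_Vd\lambda$ along $\gamma$ vanishes near the ends and has integral zero. It therefore coincides at every point of $\gamma$ with $df$, for some function $f$ supported near $\gamma$ in the interior of $P$. The form $\lambda-df$ is Liouville, agrees with $\lambda$ near $\partial P$, and has Liouville field $V$ along $\gamma$. After doing this for both arcs, we may assume that they are orbits of $Z$.

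\medbreak
\emph{Drilling ---} The orbits close to each arc fill a tubular neighborhood $\D^{2m-1}\times\I$. In it, $Z$ is a positive multiple of $\partial_s$, where $s$ is the coordinate on $\I$; the ends $s=0$ and $s=1$ lie in $\partial_-P$ and $\partial_+P$. Remove from each of the two neighborhoods the tapered tube $\{|x|<1-s/2\}$. The field $Z$ enters the remaining domain along the walls of the tubes, as it does along the rest of $\partial_-P$. Round the corners between these entering faces. By the uniqueness of tubular neighborhoods, the result is the handle $\D^{2m-1}\times\D^1$. Its lower face is the entering part of the boundary, and its upper face is the rest of $\partial_+P$, along which $Z$ exits.
\end{proof}

\end{document}
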